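\documentclass[reqno]{article}
\usepackage[top=3cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{lmodern,amssymb,amsmath,amsthm,enumitem,titlesec,parskip}
\usepackage{hyperref}

\titleformat{\section}[block]{\large\bfseries\filcenter}{\thesection.}{0.5em}{}
\titleformat{\subsection}[runin]{\bfseries}{}{0em}{}[.]
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=1.2cm,label={\rm (\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{A\arabic{Atheorem}}
\newtheorem{Acorollary}[Atheorem]{Corollary}
\newtheorem{Btheorem}{Theorem}
\renewcommand{\theBtheorem}{B\arabic{Btheorem}}
\newtheorem{Bcorollary}[Btheorem]{Corollary}
\newtheorem{Ctheorem}{Theorem}
\renewcommand{\theCtheorem}{C\arabic{Ctheorem}}
\newtheorem{Cproblem}[Ctheorem]{Problem}
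\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\wt}{\mathbin{\overline{\otimes}}}
\newcommand{\at}{\otimes_{\mathrm{alg}}}
\DeclareMathOperator{\dist}{dist}

\title{Noncommutative Stein--Sawyer theorems and\\ the necessity of maximal inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that noncommutative maximal inequalities are necessary for almost uniform convergence. The main result is a noncommutative form of Stein's continuity principle. Consider a sequence of Fourier multipliers on the von Neumann algebra of a discrete group, or of convolutions on a compact group, acting on data with operator coefficients. If $1\le p\le 2$ and the sequence converges bilaterally almost uniformly for all data in $L_p$, then it is of maximal weak type $(p,p)$. No positivity is assumed. The proof replaces random translations and the Borel--Cantelli lemma by compression with a single free projection.

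For operators commuting with an ergodic group of automorphisms we obtain two further principles, in which no coefficients are needed. One is Sawyer's theorem for positive maps, on every Orlicz space. The other is Stein's theorem for one-sided almost uniform convergence.

Finally, we show that Nikishin's theorem, which dispenses with symmetry in the classical theory, is false in the hyperfinite $\mathrm{II}_1$ factor.
\end{abstract}

\section*{Introduction}

Let $(T_n)_n$ be bounded operators on $L_p(\Omega,\mu)$, where $\mu$ is a probability measure. To prove that $T_nf$ converges almost everywhere, one checks it on a dense class and then estimates the maximal function. Banach \cite{Ban} observed that some estimate is unavoidable. If $\sup_n|T_nf|$ is finite a.e. for every $f$, then
\begin{equation}\tag{B}\label{eq:B}
 \lim_{\lambda\to\infty}\ \sup_{\|f\|_p\le1}\mu\Big\{\sup_n|T_nf|>\lambda\Big\}=0 .
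\end{equation}
This gives no rate of decay. Following ideas of Kolmogorov and Calder\'on, Stein \cite{Ste} discovered that symmetry forces one. If $\Omega$ is a compact group, the $T_n$ commute with translations and $1\le p\le2$, then \eqref{eq:B} improves to
\begin{equation}\tag{S}\label{eq:S}
 \mu\Big\{\sup_n|T_nf|>\lambda\Big\}\le C\,\frac{\|f\|_p^p}{\lambda^p}.
\end{equation}
Burkholder \cite{Bur} found a probabilistic counterpart. Sawyer \cite{Saw} allowed an ergodic family of symmetries and removed the restriction $p\le2$ for positive operators. Nikishin \cite{Nik} then showed that, with no symmetry at all, \eqref{eq:S} still holds outside a set of small measure. Because of these theorems, questions about a.e. convergence are routinely identified with questions about weak type inequalities.

\subsection*{Noncommutative continuity principles}
Let $(\M,\tau)$ be a finite von Neumann algebra with a normal faithful tracial state. A countable family $y=(y_n)_n$ of measurable operators has no maximal function, but it has two maximal distribution functions:
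\[
 \dd(y;\lambda)=\inf\Big\{\tau(e^\perp):\sup_n\|e\,y_n\,e\|_\infty\le\lambda\Big\},\qquad
 \dd_c(y;\lambda)=\inf\Big\{\tau(e^\perp):\sup_n\|y_n\,e\|_\infty\le\lambda\Big\}.
\]
Here $e$ runs over the projections of $\M$. We call $y$ \emph{bilaterally almost uniformly (b.a.u.) bounded} if $\dd(y;\lambda)\to0$ as $\lambda\to\infty$, and \emph{almost uniformly (a.u.) bounded} if $\dd_c(y;\lambda)\to0$. Similarly, $y_n\to y_\infty$ b.a.u. (resp. a.u.) if there are projections $e$, with $\tau(e^\perp)$ arbitrarily small, such that $\|e(y_n-y_\infty)e\|_\infty\to0$ (resp. $\|(y_n-y_\infty)e\|_\infty\to0$). A convergent sequence is bounded in the corresponding sense. Writing $Tf=(T_nf)_n$, the noncommutative form of \eqref{eq:S} is $\dd(Tf;\lambda)\le C\lambda^{-p}\|f\|_p^p$.

Since the work of Cuculescu, Lance and Yeadon \cite{Cuc,Lan,Yea}, maximal inequalities have been the source of most noncommutative convergence theorems, see \cite{Jun,JX,CGP,HWW}. Much less is known in the opposite direction. The Banach principle has been extended \cite{GL,CLS}, but again it gives no rate. As a result, convergence and weak type have been treated as separate problems. Conde-Alonso, Gonz\'alez-P\'erez and Parcet formulate their optimality conjecture for the strong maximal in two parts, one for each \cite[Conjecture B3]{CGP}, and the lower bound in \cite{GPP} concerns the weak type alone. Hong and Ricard \cite{HR} needed special transference arguments to turn a distributional estimate into a divergent martingale.

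The closest result to ours is due to Hong, Li, Ricard and Wang \cite{HLRW}. They consider convolutions with probability measures on a compact abelian group, with coefficients in all finite von Neumann algebras. For $1<p\le2$ they prove that a strong inequality $L_p\to L_1(\ell_\infty)$ implies weak type $(p,p)$. They also give an $L_1$ result in the spirit of Burkholder's theorem, and they describe a general analogue of Stein's theorem as an extremely difficult problem. Our goal is to prove such an analogue.

There are two obstacles. First, $\dd$ cannot be localized. A bound on $e\,y_n\,e$ says nothing about $y_n$ on a small projection $\pi$, because $e\wedge\pi$ may vanish. Second, without positivity the bound is not a convex condition on $e$, and the Marcinkiewicz interpolation theorem is no longer available \cite{CR}.

\subsection*{A. The noncommutative Stein theorem}
We encode translations as follows. An \emph{ergodic coaction} on $\M$ consists of a finite von Neumann algebra $\Q$, a normal unital $*$-homomorphism $\Delta:\M\to\M\wt\Q$ and a weak-$*$ dense unital $*$-subalgebra $\Ss\subset\M$ such that
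\[
 (\Id\otimes\tau)\Delta(x)=\tau(x)\1\quad(x\in\M),\qquad\qquad \Delta(\Ss)\subset\Ss\at\Q .
\]
Coassociativity will play no role. A \emph{sequence of $L_p$-multipliers} is a sequence of linear maps $T_n:\Ss\to\Ss$ with three properties.
\begin{enumerate}[label={\rm (M\arabic*)}]
 \item $\Delta\circ T_n=(T_n\otimes\Id)\circ\Delta$ on $\Ss$.
 \item $\sup_n\|T_ns\|_\infty<\infty$ for each $s\in\Ss$.
 \item Each $T_n\otimes\Id$ extends boundedly to $L_p(\M\wt\N)$, for each finite von Neumann algebra $\N$.
\end{enumerate}
No uniformity is asked in (M3), and we keep the name $T_n$ for the extensions. Examples are Fourier multipliers on group von Neumann algebras and on their twisted versions, such as quantum tori. Convolutions on compact groups and on compact quantum groups of Kac type fit as well. Let $\R$ be the hyperfinite $\mathrm{II}_1$ factor. We call an algebra \emph{embeddable} if it has separable predual and embeds in an ultrapower $\R^\omega$, preserving the trace.

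\begin{Atheorem}\label{thm:stein}
Let $1\le p\le2$ and let $(T_n)_n$ be a sequence of $L_p$-multipliers for an ergodic coaction on $\M$. The following are equivalent.
\begin{enumerate}
 \item $Tf$ is b.a.u. bounded, for every finite $\N$ and every $f\in L_p(\M\wt\N)$.
 \item There is a constant $C$ such that, for every finite $\N$, every $f\in L_p(\M\wt\N)$ and every $\lambda>0$,
 \[
  \dd(Tf;\lambda)\le C\,\frac{\|f\|_p^p}{\lambda^p}.
 \]
\end{enumerate}
If $\|T_ns-s\|_\infty\to0$ for all $s\in\Ss$, they are also equivalent to the following.
\begin{enumerate}[start=3]
 \item $T_nf\to f$ b.a.u., for every finite $\N$ and every $f\in L_p(\M\wt\N)$.
\end{enumerate}
Moreover, if $\Q$ is embeddable and {\rm (i)} holds for $\N=\R$, then {\rm (ii)} holds for all embeddable $\N$.
\end{Atheorem}

Stein's proof adds up about $1/t$ random translates of a function whose level set has measure $t$. We compress instead by one free projection $P$ of trace $t$, which is the free analogue of such a sum \cite{NS}. The advantage is that truncation and compression are compatible. Cutting by a projection $q$ replaces $P$ by $P\wedge q$, which is again free in the corner defined by $q$. In that corner all the operators involved become uniformly bounded, and a linear test applies. Here are the two basic instances of the theorem.

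\begin{Acorollary}\label{cor:groups}
Let $1\le p\le2$ and let $(T_n)_n$ be one of the following.
\begin{enumerate}
 \item The Fourier multipliers $\lambda_g\mapsto m_n(g)\lambda_g$ on $\M=\LL\Gamma$. Here $\Gamma$ is any discrete group, the symbols are finitely supported or positive definite, and $m_n\to1$ pointwise.
 \item The convolutions $f\mapsto\mu_n*f$ on $\M=L_\infty(G)$. Here $G$ is a compact metrizable group and the $\mu_n$ are complex measures with $\int\rho\,d\mu_n\to\Id$ for each irreducible representation $\rho$.
\end{enumerate}
Then $T_nf\to f$ b.a.u. for all $L_p$ data with coefficients in all finite von Neumann algebras if and only if $(T_n)_n$ is of weak type $(p,p)$, uniformly in the coefficients. In case {\rm (ii)}, and in case {\rm (i)} when $\LL\Gamma$ is embeddable, convergence on $L_p(\M\wt\R)$ is equivalent to weak type $(p,p)$ on $L_p(\M\wt\R)$.
\end{Acorollary}

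This covers partial sums and Bochner--Riesz means, whose kernels change sign, and it includes the endpoint $p=1$.

\subsection*{B. The noncommutative Sawyer theorem}
Now let $G$ be a group of trace preserving automorphisms of $\M$ which is \emph{ergodic}, meaning that only scalars are fixed. Here no coefficient algebra is required. By a Young function we mean a convex increasing bijection $\Phi$ of $[0,\infty)$.

\begin{Btheorem}\label{thm:sawyer}
Let $\Phi$ be a Young function and let $T_n:L_\Phi(\M)\to L_0(\M)$ be a countable family of continuous positive linear maps commuting with an ergodic group $G$. Then $Tf$ is b.a.u. bounded for every $f\in L_\Phi(\M)$ if and only if $(T_n)_n$ is of weak type $(\Phi,\Phi)$, that is,
\[
 \dd(Tf;\lambda)\le\tau\circ\Phi\Big(\frac{Cf}{\lambda}\Big)\qquad\big(f\in L_\Phi(\M)_+,\ \lambda>0\big)
\]
for some constant $C$.
\end{Btheorem}

For one-sided convergence, positivity can be dropped in Stein's range.

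\begin{Btheorem}\label{thm:column}
Let $1\le p\le2$ and let $(T_n)_n$ be bounded operators on $L_p(\M)$ commuting with an ergodic group $G$. Then $Tf$ is a.u. bounded for every $f\in L_p(\M)$ if and only if there is a constant $C$ with $\dd_c(Tf;\lambda)\le C\lambda^{-p}\|f\|_p^p$ for all $f$ and $\lambda$.
\end{Btheorem}

These theorems apply to Fourier multipliers on quantum tori, and to convolutions on $L_\infty(K)\wt\N$ when $K$ is a compact group and $\N$ is a factor. They also apply to radial multipliers on $\LL\mathbf F_\infty$, since permuting the generators is an ergodic action. Two consequences follow. The strong maximal inequalities of \cite{Jun,JX} are of a kind that convergence forces, and the two parts of \cite[Conjecture B3]{CGP} are equivalent in the hyperfinite model.

\begin{Bcorollary}\label{cor:positive}\
\begin{enumerate}
 \item Let $(T_n)_n$ be positive maps, bounded on each $L_p(\M)$ and commuting with an ergodic group, with $\sup_n\|T_n\1\|_\infty<\infty$. Fix $1\le p_0<\infty$. Then $Tf$ is b.a.u. bounded for all $p>p_0$ and $f\in L_p(\M)$ if and only if $T:L_p(\M)\to L_p(\M;\ell_\infty)$ is bounded for all $p>p_0$.
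 \item Let $\EE_n:\R\to M_{2^n}$ be the standard conditional expectations and let $\Phi$ be a doubling Young function. Then $(\EE_n\otimes\EE_m)f\to f$ b.a.u. as $n,m\to\infty$ for every $f\in L_\Phi(\R\wt\R)$ if and only if $(\EE_n\otimes\EE_m)_{n,m}$ is of weak type $(\Phi,\Phi)$.
\end{enumerate}
\end{Bcorollary}

\subsection*{C. The failure of Nikishin's theorem}
Modern treatments deduce Stein's theorem from Nikishin's, by averaging away the exceptional set. That route is closed here.

\begin{Ctheorem}\label{thm:nikishin}
There are left multiplication operators $T_n$ by elements of $\R$ with the following properties.
\begin{enumerate}
 \item $T_nf\to0$ almost uniformly for every $f\in L_0(\R)$.
 \item For every nonzero projection $e\in\R$ and every $r>0$,
 \[
  \sup_{\|f\|_\infty\le1}\ \sup_{\lambda>0}\ \lambda^r\,\dd\big((e\,T_n(f)\,e)_n;\lambda\big)=\infty .
 \]
\end{enumerate}
\end{Ctheorem}

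One combination of hypotheses is not covered by our results: bilateral convergence with neither positivity nor coefficients. We do not know the answer in that case.

\begin{Cproblem}\label{prb}
Does Theorem \ref{thm:column} hold with b.a.u. boundedness and $\dd$ in place of a.u. boundedness and $\dd_c$?
\end{Cproblem}

\section{Preliminaries}

\subsection*{Noncommutative integration}
All algebras are finite and carry a normal faithful tracial state $\tau$. Inclusions are unital and preserve it. A corner $e\M e$ carries the normalized trace $\tau_e=\tau/\tau(e)$. The space $L_0(\M)$ of affiliated operators is a complete topological $*$-algebra for convergence in measure, and the unit ball of $\M$ is closed in it \cite{FK}. The Orlicz space $L_\Phi(\M)$ is normed by $\|f\|_\Phi=\inf\{\lambda>0:\tau\circ\Phi(|f|/\lambda)\le1\}$.

For projections $e,q$ we have $\tau(q-e\wedge q)\le\tau(e^\perp)$. For independent signs $\varepsilon_k$ and $1\le p\le2$, interpolation between $p=1$ and $p=2$ gives
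\begin{equation}\label{eq:type}
 \mathbb E\,\Big\|\sum_k\varepsilon_kx_k\Big\|_p^p\le\sum_k\|x_k\|_p^p .
\end{equation}

\subsection*{The Banach principle}
Taking meets of projections, we see that
\begin{equation}\label{eq:subadd}
 \dd\Big(\sum_jy^j;\sum_j\lambda_j\Big)\le\sum_j\dd(y^j;\lambda_j)
\end{equation}
whenever each series $\sum_jy_n^j$ converges in measure. The same holds for $\dd_c$. Since $y_n=ey_ne+y_ne^\perp+e^\perp y_ne$, we also have
\begin{equation}\label{eq:single}
 \tau\big(\1_{(\lambda,\infty)}(|y_n|)\big)\le\min\big\{2\,\dd(y;\lambda),\ \dd_c(y;\lambda)\big\}.
\end{equation}
The next lemma is a version of the principles in \cite{GL,CLS}. We include the proof because our maps need not be positive.

\begin{lemma}\label{lem:banach}
Let $X$ be a Banach space and $T_n:X\to L_0(\M)$ continuous linear maps such that $Tx$ is b.a.u. bounded for every $x$.
\begin{enumerate}
 \item For each $\eta>0$ there is $\Lambda$ such that $\dd(Tx;\Lambda\|x\|)<\eta$ for all $x\ne0$.
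 \item If the index set is directed, the set of $x$ with $T_nx\to0$ b.a.u. is closed.
\end{enumerate}
The same holds for a.u. boundedness, $\dd_c$ and a.u. convergence.
\end{lemma}

\begin{proof}
On the vector space $Y$ of b.a.u. bounded families put $[y]=\inf_{\lambda>0}(\lambda+\dd(y;\lambda))$. This functional is subadditive, $[cy]\le[y]$ for $|c|\le1$, and $[cy]\to0$ as $c\to0$. By \eqref{eq:single}, convergence in $Y$ implies convergence in measure of each coordinate. If $\sum_j[y^j]<\infty$, the series $\sum_jy^j$ therefore converges coordinatewise, and by \eqref{eq:subadd} it converges in $Y$. So $Y$ is a complete metric linear space. The map $T:X\to Y$ has closed graph and is thus continuous, which is (i).

For (ii), let $x$ be a limit of points of that set. Choose points $x_j$ in the set with $\dd(T(x-x_j);2^{-j})<2^{-j}\eta$. Take projections witnessing these bounds, together with projections of cotrace less than $2^{-j}\eta$ witnessing $T_nx_j\to0$. Their meet $e$ satisfies $\tau(e^\perp)\le2\eta$ and $\limsup_n\|e\,T_n(x)\,e\|_\infty\le2^{-j}$ for all $j\ge1$. The one-sided proofs are identical.
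\end{proof}

\subsection*{Maximal distributions as distances}
Given a family $y$, let
\[
 K(y)=\big\{a\in L_2(\M):\|y_na\|_\infty\le1\text{ for all }n\big\}.
\]
This set is convex and contains $0$. It is closed in $L_2(\M)$, because multiplication is continuous in measure.

\begin{lemma}\label{lem:convex}
We have $\tfrac14\,\dd_c(y;2)\le\dist(\1,K(y))^2\le\dd_c(y;1)$. Consequently,
\[
 \dd_c(y;2\lambda)\le4\sup_N\dd_c\big((y_n)_{n\le N};\lambda\big).
\]
\end{lemma}

\begin{proof}
A projection admissible for $\dd_c(y;1)$ lies in $K(y)$, which gives the upper bound. Given $a\in K(y)$, let $e=\1_{[1/2,\infty)}(|a^*|)$. Then $e=aa'$ with $a'=a^*|a^*|^{-2}e$ of norm at most $2$, so $\|y_ne\|_\infty\le2$. Also $\|e^\perp a\|_\infty\le\frac12$, so
\[
 \|e^\perp\|_2\le\|\1-a\|_2+\tfrac12\|e^\perp\|_2 .
\]
This gives the lower bound. For the last claim, use that the distance to a decreasing intersection of closed convex sets in a Hilbert space is the limit of the distances, by weak compactness.
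\end{proof}

\subsection*{Cuculescu's projections}
We apply Cuculescu's recursion \cite{Cuc} to an arbitrary family, as in \cite[Section 3]{HLRW}. The additional point is to run it at a nearly extremal height, inside a corner where the family is bounded.

\begin{lemma}\label{lem:cuc}
Let $1\le p<\infty$ and let $y=(y_n)_{n\ge1}$ be a family in $L_0(\M)$. Consider two cases.
\begin{enumerate}[label={\rm (\alph*)}]
 \item The $y_n$ are self-adjoint, the family is stable under change of sign, and $W=\sup_\lambda\lambda^p\dd(y;\lambda)$.
 \item The family is arbitrary and $W=\sup_\lambda\lambda^p\dd_c(y;\lambda)$.
\end{enumerate}
Assume $0<W<\infty$. Then there are $\lambda>0$, a projection $q$ and orthogonal projections $\pi_1,\dots,\pi_N\le q$ whose sum $\pi$ has trace $t$, such that
\[
 \lambda^pt\ge W/3\qquad\text{and}\qquad\tau(q^\perp)\le t/2 .
\]
Moreover, the operators $z_n=y_n/\lambda$ satisfy, for $n\le N$,
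\begin{enumerate}[label={\rm (\alph*)}]
 \item $\|qz_nq\|_\infty\le8$ and $\tau(\pi_nz_n\pi_n)\ge\tau(\pi_n)$ in the first case,
 \item $\|z_nq\|_\infty\le8$ and $\|z_n\pi_n\|_2^2\ge\tau(\pi_n)$ in the second.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), choose $\lambda$ so that $\delta=\dd(y;\lambda)$ satisfies $\lambda^p\delta>W/2$. Then $\dd(y;8\lambda)\le W/(8\lambda^p)<\delta/4$. So there is $q$ with $\tau(q^\perp)<\delta/4$ and $\|qz_nq\|_\infty\le8$ for all $n$. Put $h_n=qz_nq$ and define
\[
 q_0=q,\qquad\pi_n=\1_{(1,\infty)}(q_{n-1}h_nq_{n-1}),\qquad q_n=q_{n-1}-\pi_n .
\]
Then $\pi_nh_n\pi_n\ge\pi_n$, and $e=\bigwedge_nq_n$ satisfies $eh_ne\le e$ for all $n$. By symmetry of the family, $\|ez_ne\|_\infty\le1$. Hence $\tau(e^\perp)\ge\delta$ and $\sum_n\tau(\pi_n)>3\delta/4$. Any finite partial sum $t>3\delta/4$ works. Case (b) is the same with $\dd_c$ and $h_n=|z_nq|^2$.
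\end{proof}

\section{Free compressions}

We need two known facts about a free projection, and we prove both. The first is a form of Voiculescu's inequality \cite{Voi}. The second comes from Nica and Speicher \cite{NS}. An element is \emph{centered} if its trace is zero, and we write $x^\circ=x-\tau(x)\1$.

\begin{lemma}\label{lem:free}
Let $\B\subset\A$ and let $E\in\A$ be a projection of trace $s>0$ which is free from $\B$. Define $\Theta:\B\to(E\A E,\tau_E)$ by $\Theta(b)=s^{-1}EbE$.
\begin{enumerate}
 \item $\tau_E(\Theta(b))=s^{-1}\tau(b)$ and $\|\Theta(b)\|_1\le s^{-1}\|b\|_1$ for all $b\in\B$.
 \item $\tau_E(\Theta(a)\Theta(b))=s^{-1}\tau(ab)$ for centered $a,b\in\B$.
 \item $\|\Theta(b)\|_\infty\le\|b\|_\infty+2\|\Theta(b)\|_2$ for centered $b\in\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Freeness gives $\tau(Eb)=s\tau(b)$. By the polar decomposition and H\"older's inequality,
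\[
 \tau(|EbE|)\le\tau(E|b^*|)^{1/2}\,\tau(E|b|)^{1/2}=s\,\tau(|b|).
\]
This proves (i). Expanding $E=s\1+E^\circ$ gives $\tau(EaEb)=s^2\tau(ab)$ for centered $a,b$, which is (ii).

For (iii), let the algebra generated by $\B$ and $E$ act by left multiplication on its $L_2$-space. Let $Q$ be the projection onto the closed span of the reduced words that begin with a centered element of $\B$. The range of $Q^\perp$ is spanned by $\1$ and the reduced words beginning with $E^\circ$. By freeness,
\[
 Q^\perp bQ^\perp=0,\qquad\|bQ^\perp\|=\|Q^\perp b\|=\|b\|_2,\qquad QEQ=sQ .
\]
Thus $EbE=EQbQE+EQbQ^\perp E+EQ^\perp bQE$ has norm at most $s\|b\|_\infty+2\sqrt s\,\|b\|_2$. Divide by $s$ and use (ii).
\end{proof}

\begin{lemma}\label{lem:meet}
Let $P\in\A$ be a projection free from $\B\subset\A$, and let $q\in\B$ be a nonzero projection. Then $P\wedge q$ is free from $q\B q$ in $(q\A q,\tau_q)$.
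\end{lemma}

\begin{proof}
The algebra generated by $P$ and $q$ is spanned by $\1$ and the alternating words in $P^\circ$ and $q^\circ$. Since $qq^\circ=q^\circ q$ is a multiple of $q$, the corner of this algebra at $q$ is spanned by $q$ and the elements $qwq$, where $w$ is an alternating word that begins and ends with $P^\circ$. These elements have trace zero, so they span the centered part of the corner.

Consider an alternating product of such elements $qwq$ and centered elements of $q\B q$. The interior factors $q$ are absorbed by the latter. An exterior factor $q$, if present, is next to $P^\circ$, and we expand it as $q^\circ+\tau(q)\1$. The result is a combination of reduced words in $P^\circ$ and centered elements of $\B$, so its trace is zero. Hence $qPq$ is free from $q\B q$, and so is its spectral projection $P\wedge q$.
\end{proof}

Given a finite algebra $\B_0$, set $\B=\B_0\otimes\ell_\infty^2$ with the uniform trace on $\ell_\infty^2$. Let $\varepsilon=\1\otimes(1,-1)$, a central symmetry. If $\B\subset\A$ and $P\in\A$ is a projection of trace $t>0$ which is free from $\B$, define
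\[
 \Xi:\B_0\to(P\A P,\tau_P),\qquad\Xi(b)=t^{-1}P\,\varepsilon b\,P .
\]
The element $\varepsilon b$ is centered. So Lemma \ref{lem:free} bounds $\Xi$ on $L_1$ and on $L_2$, and interpolation gives
\begin{equation}\label{eq:Xi}
 \|\Xi(b)\|_p^p\le t^{-1}\|b\|_p^p\qquad(1\le p\le2).
\end{equation}
The next proposition is the heart of the paper. It says that $\Xi$ blows up a maximal level set of trace $t$ to a fixed proportion of the whole algebra.

\begin{proposition}\label{prp:key}
Let $1\le p\le2$ and let $y$ be a uniformly bounded family in $\B_0$ with $W=\sup_\lambda\lambda^p\dd(y;\lambda)>0$. There are $\lambda>0$ and $0<t\le1$ with $\lambda^pt\ge W/12$ such that, for every free projection $P$ of trace $t$ as above,
\[
 \dd\big((\Xi(y_n))_n;\lambda/8\big)\ge10^{-4}.
\]
This bound remains true when $\dd$ is computed in any finite algebra containing $(P\A P,\tau_P)$.
\end{proposition}

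\begin{proof}
Replace $y$ by the family of all $\pm\operatorname{Re}y_n$ and $\pm\operatorname{Im}y_n$. This divides $W$ by at most $2^p\le4$. It does not increase the quantity to be bounded below, since $\Xi$ preserves adjoints. As $y$ is uniformly bounded, $W$ is finite. Take $\lambda,q,\pi_n,\pi,t$ and $z_n=y_n/\lambda$ from Lemma \ref{lem:cuc}(a). Then $\lambda^pt\ge W/12$ for the original $W$.

Suppose that some larger algebra, whose unit is $P$, contains a projection $e$ with
\[
 \tau_P(P-e)<10^{-4}\qquad\text{and}\qquad\|e\,\Xi(z_n)\,e\|_\infty\le\tfrac18\quad\text{for all }n.
\]
We derive a contradiction in three steps.

\emph{Step 1. Passing to the corner.} Let $E=P\wedge q$. Since $\tau(q^\perp)\le t/2$, the number $\kappa=t/\tau(E)$ lies in $[1,2]$. By Lemma \ref{lem:meet}, $E$ is free from $q\B q$ in $q\A q$, where its trace is $s=\tau(E)/\tau(q)\ge t/2$. So Lemma \ref{lem:free} applies to $\Theta(b)=s^{-1}EbE$ on $q\B q$. In terms of the original trace, it gives
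\begin{equation}\label{eq:mom}
 \tau_E(\Theta(b))=\frac{\tau(b)}{\tau(E)},\qquad\qquad\tau_E(\Theta(a)\Theta(b))=\frac{\tau(ab)}{\tau(E)},
\end{equation}
the second identity for centered $a,b$. For $n\le N$ set
\[
 X_n=\Theta(\varepsilon qz_nq)=\frac ts\,E\,\Xi(z_n)\,E .
\]
Let $e'=e\wedge E$ and $e''=E-e'$. Then
\begin{equation}\label{eq:small}
 \|e'X_ne'\|_\infty\le\tfrac14,\qquad\qquad\eta:=\tau_E(e'')\le\kappa\,\tau_P(P-e)<2\cdot10^{-4}.
\end{equation}
From now on all $L_2$-norms refer to $\tau_E$. We shall use twice the decomposition
\begin{equation}\label{eq:dec}
 X_n=e'X_ne'+X_ne''+e''X_ne' .
\end{equation}

\emph{Step 2. A uniform bound.} By \eqref{eq:small} and \eqref{eq:dec}, $\|X_n\|_2\le\frac14+2\sqrt\eta\,\|X_n\|_\infty$. Lemma \ref{lem:free}(iii) then gives
\[
 \|X_n\|_\infty\le8+\tfrac12+4\sqrt\eta\,\|X_n\|_\infty .
\]
Hence $\|X_n\|_\infty\le10$ for all $n\le N$.

\emph{Step 3. The linear test.} Consider the positive operators $A_n^\pm=\Theta\big(\frac{1\pm\varepsilon}2\,\pi_n\big)$, whose total sum is $\Sigma=\Theta(\pi)$. By \eqref{eq:mom}, $\tau_E(\Sigma)=\kappa$. The element $b=\pi-\tau_q(\pi)q$ is centered, with $\|b\|_\infty\le1$ and $\|\Theta(b)\|_2^2\le\kappa$. Since $\Sigma=\kappa E+\Theta(b)$, Lemma \ref{lem:free}(iii) yields
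\[
 \|\Sigma\|_\infty\le\kappa+1+2\sqrt\kappa\le6 .
\]
We have $A_n^+-A_n^-=\Theta(\varepsilon\pi_n)$. Thus \eqref{eq:mom} and the choice of $\pi_n$ give
\begin{equation}\label{eq:lower}
 \sum_{n\le N}\tau_E\big((A_n^+-A_n^-)X_n\big)=\frac1{\tau(E)}\sum_{n\le N}\tau(\pi_nz_n\pi_n)\ge\kappa .
\end{equation}
On the other hand, for any positive $A$, \eqref{eq:dec} and Step 2 give
\[
 |\tau_E(AX_n)|\le\tfrac14\tau_E(A)+20\,\tau_E(A)^{1/2}\,\tau_E(Ae'')^{1/2}.
\]
Sum this over $A=A_n^\pm$ and apply the Cauchy--Schwarz inequality. The left side of \eqref{eq:lower} is at most
\[
 \tfrac14\kappa+20\sqrt\kappa\,\tau_E(\Sigma e'')^{1/2}\le\big(\tfrac14+20\sqrt{6\eta}\big)\kappa<0.95\,\kappa .
\]
This contradicts \eqref{eq:lower}.
\end{proof}

\section{The Stein theorem}

It remains to produce a free projection that commutes with the multipliers. Ergodicity of the coaction does this, by turning freeness over $\M$ into ordinary freeness.

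\begin{lemma}\label{lem:blow}
In the setting of Theorem \ref{thm:stein}, let $f\in\Ss\at\N$ and assume $W=\sup_\lambda\lambda^p\dd(Tf;\lambda)>0$. Then there are a finite algebra $\N'$ and $g\in\Ss\at\N'$ with
\[
 \|g\|_p^p\le\frac{12\,\|f\|_p^p}{W}\qquad\text{and}\qquad\dd(Tg;1/8)\ge10^{-4}.
\]
The second bound holds in any finite algebra containing $\M\wt\N'$. If $\Q$ and $\N$ are embeddable, so is $\N'$.
\end{lemma}

\begin{proof}
By (M2), the family $Tf$ is uniformly bounded in $\M\wt\N$. Let $\lambda$ and $t$ be given by Proposition \ref{prp:key}. Consider the tracial free product
\[
 \mathcal F=\mathcal D*L_\infty[0,1],\qquad\text{where}\quad\mathcal D=\Q\wt\N\otimes\ell_\infty^2 .
\]
Let $\A=\M\wt\mathcal F$ and $P=\1\otimes\1_{[0,t]}$. The map $\Delta\otimes\Id$ is a trace preserving embedding. It identifies $\M\wt\N$ with $\B_0=\Delta(\M)\wt\N$, and $\B=\B_0\otimes\ell_\infty^2$ is contained in $\M\wt\mathcal D$.

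We claim that $P$ is free from $\B$. Let $\EE=\Id\otimes\tau:\A\to\M$. The algebras $\M\wt\mathcal D$ and $\M\wt L_\infty[0,1]$ are free with respect to $\EE$. This is clear on algebraic tensors and extends by Kaplansky's density theorem. By ergodicity of the coaction, $\EE(b)=\tau(b)\1$ for $b\in\B$, and also $\EE(P^\circ)=0$. So $\EE$ annihilates every alternating product of $P^\circ$ and centered elements of $\B$. Then so does $\tau$, which proves the claim.

Now $P\A P=\M\wt\N'$ with $\N'=\1_{[0,t]}\mathcal F\1_{[0,t]}$. Define
\[
 g=\lambda^{-1}\,\Xi\big((\Delta\otimes\Id)f\big)\in\Ss\at\N'.
\]
By \eqref{eq:Xi}, $\|g\|_p^p\le\lambda^{-p}t^{-1}\|f\|_p^p\le12\|f\|_p^p/W$. The map $T_n$ acts on the first tensor factor, while $P$ and $\varepsilon$ belong to the second. Hence (M1) gives
\[
 T_ng=\lambda^{-1}\,\Xi\big((\Delta\otimes\Id)T_nf\big),
\]
and Proposition \ref{prp:key} gives the lower bound. Finally, embeddability is preserved by tensor products, by corners and by free products \cite{Pop,Voi}.
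\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:stein})]
Assume (i). We first prove (ii) for algebraic tensors. If it fails, there are $\N_j$ and $f_j\in\Ss\at\N_j$ with $\|f_j\|_p\le1$ and $\sup_\lambda\lambda^p\dd(Tf_j;\lambda)\to\infty$. Let $\N_j'$ and $g_j$ be given by Lemma \ref{lem:blow}, and let $\N_\infty$ be the tracial tensor product of all the $\N_j'$. In $\M\wt\N_\infty$ we have $\|g_j\|_p\to0$ and $\dd(Tg_j;1/8)\ge10^{-4}$. This contradicts Lemma \ref{lem:banach}(i). So (ii) holds on $\Ss\at\N$, with a constant $C_0$ independent of $\N$.

A general $f\in L_p(\M\wt\N)$ can be written as $\sum_{j\ge0}f_j$ with $f_j\in\Ss\at\N$ and $\|f_j\|_p\le2\cdot4^{-j}\|f\|_p$. By (M3) and \eqref{eq:subadd},
\[
 \dd(Tf;\lambda)\le\sum_{j\ge0}\dd(Tf_j;2^{-j-1}\lambda)\le32\,C_0\,\frac{\|f\|_p^p}{\lambda^p}.
\]
This proves (ii). Each of (ii) and (iii) trivially implies (i). When $T_ns\to s$ on $\Ss$, Lemma \ref{lem:banach}(ii) applied to $T_n-\Id$ shows that (i) implies (iii).

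Finally, suppose that $\Q$ and $\N$ are embeddable and that (i) holds for $\R$. Lemma \ref{lem:banach} gives $\Lambda$ with $\dd(Th;\Lambda\|h\|_p)<10^{-5}$ for all nonzero $h\in L_p(\M\wt\R)$. Given $f\in\Ss\at\N$, take $g=\sum_is_i\otimes c_i$ from Lemma \ref{lem:blow}, with $c_i\in\N'\subset\R^\omega$. Lift each $c_i$ to a bounded sequence $(c_{i,l})_l$ in $\R$ and put $g_l=\sum_is_i\otimes c_{i,l}$.

Under the inclusion $\M\wt\N'\subset(\M\wt\R)^\omega$, the sequences $(g_l)_l$ and $(T_ng_l)_l$ represent $g$ and $T_ng$, and $\|g\|_p=\lim_\omega\|g_l\|_p$. The projections obtained for the $g_l$ define a projection in the ultrapower. It shows that $\dd(Tg;\Lambda\|g\|_p)\le10^{-5}$ there. By Lemma \ref{lem:blow} we must have $\Lambda\|g\|_p>1/8$, and therefore
\begin{equation}\label{eq:quant}
 \sup_\lambda\lambda^p\dd(Tf;\lambda)\le12\,(8\Lambda)^p\,\|f\|_p^p .
\end{equation}
We conclude by density as before.
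\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:groups})]
In case (i), take $\Q=\LL\Gamma$, $\Delta(\lambda_g)=\lambda_g\otimes\lambda_g$ and $\Ss=\mathbf C[\Gamma]$. Condition (M3) is clear for finitely supported symbols. For positive definite symbols it holds because $T_n$ is a multiple of a unital, trace preserving, completely positive map. In case (ii), take $\Q=L_\infty(G)$, $\Delta f(g,h)=f(gh)$, and let $\Ss$ be the algebra of coefficients of finite-dimensional representations. Condition (M3) is Minkowski's inequality. In both cases (M1) is immediate and $T_ns\to s$ in norm on $\Ss$, so Theorem \ref{thm:stein} applies. For the last assertion, use the final part of that theorem and Lemma \ref{lem:banach}(ii).
\end{proof}

\begin{remark}\
\begin{enumerate}[label={\bf R.\arabic*}]
 \item The proof is quantitative. Suppose that $\dd(Tf;\Lambda)<10^{-4}$ for all $\N$ and all $\|f\|_p\le1$. Then Lemma \ref{lem:blow} gives \eqref{eq:quant} on algebraic tensors. So one bound at one fixed threshold controls the weak type constant. By Chebyshev's inequality, this contains the extrapolation theorem of \cite[Section 3]{HLRW} quoted in the Introduction. It extends that theorem to $p=1$, to signed kernels and to noncommutative groups.
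 \item Freeness is essential in Steps 1 and 2 of Proposition \ref{prp:key}. A sum of classically independent translates has Poisson tails, so nothing like Lemma \ref{lem:free}(iii) holds for it. This is why our argument does not answer Problem \ref{prb}.
\end{enumerate}
\end{remark}

\section{Ergodic groups of automorphisms}

We use one standard fact. A nonempty closed convex subset of a Hilbert space which is invariant under a group of unitaries contains a fixed vector, namely its element of least norm. For an ergodic group $G$, the fixed vectors of $L_2(\M)$ are the scalars.

\subsection*{The Sawyer theorem}
Sawyer's argument takes the supremum of finitely many functions. Here is a substitute.

\begin{lemma}\label{lem:sup}
Let $x_1,\dots,x_k\ge0$ satisfy $\sum_j\tau\circ\Phi(x_j)\le1$. Then there is $x$ with $x\ge x_j$ for all $j$ and $\|x\|_\Phi\le2$.
\end{lemma}

\begin{proof}
Since $\Phi^{-1}$ is concave and increasing, $\Phi^{-1}(u)=bu+\int\min(u,v)\,d\nu(v)$ for some $b\ge0$ and some positive measure $\nu$ on $(0,\infty)$. The function
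\[
 \varphi(u)=bu+\int\frac{uv}{u+v}\,d\nu(v)
\]
is operator monotone, and $\varphi\le\Phi^{-1}\le2\varphi$. Let $h=\sum_j\Phi(x_j)$ and $x=2\varphi(h)$. Then $x\ge2\varphi(\Phi(x_j))\ge x_j$ and $\tau\circ\Phi(x/2)\le\tau(h)\le1$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:sawyer})]
Weak type implies b.a.u. boundedness, because $\tau\circ\Phi(Cf/\lambda)\to0$ as $\lambda\to\infty$. Conversely, assume b.a.u. boundedness. By Lemma \ref{lem:banach}, after multiplying $T$ by a constant we have $\dd(Tx;1)\le\frac14$ whenever $\|x\|_\Phi\le2$. For $x\ge0$ write
\[
 m(x)=\tau\circ\Phi(x)\qquad\text{and}\qquad K_x=K\big(((T_nx)^{1/2})_n\big).
\]
For a finite set $J$ of positive elements, let $K_J=\bigcap_{x\in J}K_x$, with $K_\emptyset=L_2(\M)$. Let $a_J$ be the point of $K_J$ nearest to $\1$. Positivity of the $T_n$ shows that $K_{x'}\subset K_x$ if $x\le x'$. Since $\|ye\|_\infty^2=\|ey^*ye\|_\infty$, Lemmas \ref{lem:sup} and \ref{lem:convex} give
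\begin{equation}\label{eq:half}
 \sum_{x\in J}m(x)\le1\quad\Longrightarrow\quad\|\1-a_J\|_2\le\tfrac12 .
\end{equation}

For $x\ge0$ with $m(x)<\infty$, consider the weakly compact convex set
\[
 C_x=\big\{a\in L_2(\M):\|\1-a\|_2\le\tfrac12,\ \dist(a,K_x)^2\le m(x)\big\}.
\]
We claim that these sets have the finite intersection property. The argument is a Hilbert space version of the exhaustion in \cite{Nik}. Given a finite set $F$ of such $x$, choose $J\subset F$ maximizing
\[
 \|\1-a_J\|_2^2-\sum_{x\in J}m(x).
\]
The maximum is nonnegative, as $J=\emptyset$ shows. Also $\|\1-a_J\|_2\le1$, because $0\in K_J$. So \eqref{eq:half} applies to $J$. If $x\in J$, then $a_J\in K_x$. If $x\in F\setminus J$, put $J'=J\cup\{x\}$. Then $a_{J'}\in K_J\cap K_x$, and the nearest point inequality and maximality give
\[
 \|a_J-a_{J'}\|_2^2\le\|\1-a_{J'}\|_2^2-\|\1-a_J\|_2^2\le m(x).
\]
Thus $a_J\in C_x$ for all $x\in F$, which proves the claim.

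The intersection of all the $C_x$ is therefore nonempty, closed and convex. It is $G$-invariant, since $\alpha(C_x)=C_{\alpha(x)}$ for $\alpha\in G$. So it contains a scalar $\gamma$, and $|\gamma|\ge\frac12$. As $\gamma^{-1}K_x\subset2K_x$, we get $\dist(\1,2K_x)^2\le4m(x)$. Lemma \ref{lem:convex}, applied to the family $\frac12(T_nx)^{1/2}$, gives
\[
 \dd(Tx;16)\le16\,m(x)\le\tau\circ\Phi(16x).
\]
Take $x=16f/\lambda$ to conclude.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{cor:positive})]
For (i), a strong maximal inequality implies b.a.u. boundedness by Chebyshev's inequality. Conversely, Theorem \ref{thm:sawyer} gives weak type $(r,r)$ for all $r>p_0$. The Junge--Xu interpolation theorem \cite[Theorem 3.1]{JX} states that a family of positive maps of weak type $(r,r)$ and of type $(\infty,\infty)$ is bounded from $L_p(\M)$ to $L_p(\M;\ell_\infty)$ for $r<p<\infty$. This proves (i).

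For (ii), view $\R\wt\R$ as an infinite tensor product of copies of $M_2$. The conjugations by finite elementary tensors of unitaries form an ergodic group, and they commute with every $\EE_n\otimes\EE_m$. Suppose that convergence holds for $f$. Then the family is bounded for $n,m\ge N$, for some $N$, after cutting by a projection of small cotrace. The remaining terms form finitely many $L_1$-bounded martingales, which are b.a.u. bounded by \cite{Cuc}. So the whole family is b.a.u. bounded and Theorem \ref{thm:sawyer} applies. The converse follows from Lemma \ref{lem:banach}(ii), since $\bigcup_nM_{2^n}\otimes M_{2^n}$ is dense in $L_\Phi$ when $\Phi$ is doubling.
\end{proof}

\subsection*{One-sided convergence}
Here we return to Stein's random translates. The meet of two projections is controlled by the next lemma.

\begin{lemma}\label{lem:angle}
If $e,q,\pi$ are projections and $\pi\le q$, then $\tau\big(\pi(q-e\wedge q)\big)\le2\,\tau\big((\pi+q^\perp)e^\perp\big)$.
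\end{lemma}

\begin{proof}
The projection $q-e\wedge q$ is the support of $b=qe^\perp q$. So it is at most $2b+\1_{(0,1/2)}(b)$. Away from $0$, the operator $b$ has the same distribution as $b'=e^\perp qe^\perp$. Hence
\[
 \tau\big(\1_{(0,1/2)}(b)\big)\le2\,\tau(e^\perp-b')=2\,\tau(q^\perp e^\perp).
\]
Finally, $\tau(\pi b)=\tau(\pi e^\perp)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:column})]
Only necessity needs a proof. Put $\eta=10^{-8}$. Lemma \ref{lem:banach} gives $\Lambda$ with $\dd_c(Tx;\Lambda\|x\|_p)<\eta/2$ for all $x\neq0$. Let $\|f\|_p=1$, let $y$ be a finite subfamily of $Tf$, and let $W=\sup_\lambda\lambda^p\dd_c(y;\lambda)$. This is finite by Chebyshev's inequality. By Lemma \ref{lem:convex}, it is enough to rule out
\begin{equation}\label{eq:large}
 W\ge12\,(8\Lambda)^p/\eta .
\end{equation}
Assume \eqref{eq:large} and take $\lambda,q,\pi_n,\pi,t$ and $z_n=T_n(f/\lambda)$, $n\le N$, from Lemma \ref{lem:cuc}(b). Let $L=\lceil1/t\rceil$, so that $1\le Lt\le2$.

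\emph{Step 1. Random translates.} Fix a small $\gamma>0$. Let $b$ range over $\pi+q^\perp$ and the bounded operators $z_n\pi_nz_n^*$. Apply the fixed vector principle to the closed convex hull of the orbit of this finite tuple. We obtain a finitely supported probability measure on $G$ such that
\begin{equation}\label{eq:erg}
 \|\mathbb E\,\alpha(b)-\tau(b)\1\|_2\le\gamma
\end{equation}
for all these $b$, when $\alpha$ has that law. Let $\alpha_1,\dots,\alpha_L$ be independent with this law, and let $\varepsilon_1,\dots,\varepsilon_L$ be independent signs, independent of the $\alpha_k$. Set
\[
 x=\sum_{k\le L}\varepsilon_k\alpha_k(f/\lambda),\qquad S_n=T_nx,\qquad S_{n,k}=S_n-\varepsilon_k\alpha_k(z_n).
\]
By \eqref{eq:type}, $\mathbb E\|x\|_p^p\le L\lambda^{-p}\le6/W$. So by \eqref{eq:large}, the event $\Lambda\|x\|_p>1/8$ has probability at most $\eta/2$. Taking $e=0$ on that event, we get a random projection $e$ with
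\[
 \mathbb E\,\tau(e^\perp)\le\eta\qquad\text{and}\qquad\|S_ne\|_\infty\le\tfrac18\quad\text{for all }n.
\]
The same argument applies when the $k$-th summand is omitted. By \eqref{eq:single}, the projection $c_{n,k}=\1_{[0,1/8]}(|S_{n,k}^*|)$ therefore satisfies $\mathbb E\,\tau(c_{n,k}^\perp)\le\eta$. It is independent of $\alpha_k$, and
\begin{equation}\label{eq:quarter}
 \|c_{n,k}\,\alpha_k(z_n)\,e\|_\infty\le\|S_ne\|_\infty+\|c_{n,k}S_{n,k}\|_\infty\le\tfrac14 .
\end{equation}

\emph{Step 2. The test.} Write $q_k=\alpha_k(q)$ and $e_k=e\wedge q_k$. Split $\alpha_k(z_n\pi_n)=u_{n,k}+v_{n,k}+w_{n,k}$, where
\begin{align*}
 u_{n,k}&=c_{n,k}^\perp\,\alpha_k(z_n\pi_n),\\
 v_{n,k}&=c_{n,k}\,\alpha_k(z_n)\,e_k\,\alpha_k(\pi_n),\\
 w_{n,k}&=c_{n,k}\,\alpha_k(z_nq)\,(q_k-e_k)\,\alpha_k(\pi_n).
\end{align*}
We measure such arrays by $\|u\|^2=\mathbb E\sum_{n,k}\|u_{n,k}\|_2^2$. By Lemma \ref{lem:cuc}(b), $\|u+v+w\|^2\ge Lt$. Independence and \eqref{eq:erg} give
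\[
 \|u\|^2=\sum_{n,k}\mathbb E\,\tau\big(c_{n,k}^\perp\,\alpha_k(z_n\pi_nz_n^*)\big)\le64\,\eta\,Lt+LN\gamma .
\]
By \eqref{eq:quarter}, $\|v\|^2\le Lt/16$.

For the last term put $\Sigma=\sum_k\alpha_k(\pi+q^\perp)$. The projection $\pi+q^\perp$ has trace at most $3t/2\le3/L$. Thus independence and \eqref{eq:erg} give $\mathbb E\|\Sigma\|_2^2\le3+(3+L\gamma)^2$, which is at most $16$ for small $\gamma$. By Lemma \ref{lem:angle} and the Cauchy--Schwarz inequality,
\[
 \|w\|^2\le64\,\mathbb E\sum_k\tau\big(\alpha_k(\pi)(q_k-e_k)\big)\le128\,\mathbb E\,\tau(\Sigma e^\perp)\le512\sqrt\eta .
\]
Apply the triangle inequality, divide by $\sqrt{Lt}\ge1$ and let $\gamma\to0$. We obtain
\[
 1\le8\sqrt\eta+\tfrac14+23\,\eta^{1/4},
\]
which is false for $\eta=10^{-8}$.
\end{proof}

\section{A counterexample to Nikishin's theorem}

The example exploits the fact that a large operator of small rank can be removed from the right, while its left support is moved around the whole algebra.

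\begin{proof}[Proof (of Theorem \ref{thm:nikishin})]
Let $(e^j_{ik})_{1\le i,k\le2^j}$ be the matrix units of $M_{2^j}\subset\R$. Define
\[
 T_{j,i}f=2^{j^2}e^j_{i1}f\qquad(j\ge1,\ 1\le i\le2^j),
\]
and list these operators in a sequence with $j$ nondecreasing.

Given $f$, let $r_j$ be the right support of $e^j_{11}f$, so that $\tau(r_j)\le2^{-j}$. The projection $h=\bigwedge_{j>J}r_j^\perp$ has $\tau(h^\perp)\le2^{-J}$, and $T_{j,i}(f)h=0$ for all $j>J$ and all $i$. This proves (i).

For (ii), fix $e\ne0$ and $j$ with $2^{-j}\le\tau(e)$. Choose a partial isometry $f$ with $ff^*=e^j_{11}$ and $f^*f\le e$, so that $fe=f$. Let $h$ be any projection with $\tau(h^\perp)\le2^{-j-2}\tau(e)$, and set $b_i=h\,e\,e^j_{i1}f\,h$. Since $\sum_ie^j_{i1}ff^*e^j_{1i}=\1$, we have
\begin{align*}
 \sum_i\|b_i\|_2^2&=\tau(ehe)-\sum_i\tau\big(ehe\;e^j_{i1}fh^\perp f^*e^j_{1i}\big)\\
 &\ge\tau(e)-(1+2^j)\,\tau(h^\perp)\ \ge\ \tau(e)/2 .
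\end{align*}
Each of the $2^j$ operators $b_i$ has support of trace at most $2^{-j}$. Hence $\max_i\|b_i\|_\infty^2\ge\tau(e)/2$, and so
\[
 \dd\Big((e\,T_n(f)\,e)_n;\ \tfrac12\,2^{j^2}\sqrt{\tau(e)}\Big)\ge2^{-j-2}\,\tau(e).
\]
Since $\|f\|_\infty=1$, letting $j\to\infty$ proves (ii).
\end{proof}

\end{document}
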